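\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\disc}{\operatorname{Disc}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An Elementary Proof of the Larson--Rolen Bound]{An Elementary Proof of the Larson--Rolen Bound for Number Fields with Alternating Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(n,A_n,X)$ count the number fields of degree $n$ with Galois group $A_n$ and absolute discriminant at most $X$. Larson and Rolen proved that $N(n,A_n,X)\ll X^{\frac{n^2-2}{4(n-1)}}(\log X)^{2n+1}$. We give a short proof that treats all $n\geq 3$ at once and lowers the power of the logarithm to $1$. Beyond basic algebra, it uses only Minkowski's convex body theorem and Bertrand's postulate.
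\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Fix $n\geq 3$, and write $N(n,X)$ for the number of isomorphism classes of number fields $K$ of degree $n$ with $|D_K|\leq X$. Given a transitive group $G\subseteq S_n$, write $N(n,G,X)$ for the number of these whose Galois closure has group $G$. A folklore conjecture predicts that $N(n,X)\sim c_nX$. This is a theorem for $n\leq 5$, by work of Davenport and Heilbronn \cite{DH}, Cohen, Diaz y Diaz and Olivier \cite{CDO}, and Bhargava \cite{B4,B5}. In every degree, Schmidt \cite{Schmidt} proved that
\[N(n,X)\ll X^{\frac{n+2}{4}}.\]
For large $n$ this was greatly improved by Ellenberg and Venkatesh \cite{EV}, by Couveignes \cite{Cou}, and by Lemke Oliver and Thorne \cite{LOT}, whose exponent is $O((\log n)^2)$.

This note concerns $G=A_n$, for which Malle \cite{Malle} predicts growth like $X^{1/2}$ times a power of $\log X$. Larson and Rolen \cite{LR} lowered Schmidt's exponent by about $\frac14$ for this group. We give an elementary proof of their theorem, with $\log X$ in place of their factor $(\log X)^{2n+1}$.

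\begin{thm}\label{mainthm}
For all $n\geq 3$ and $X\geq 2$,
\[N(n,A_n,X)\ll X^{\frac{n^2-2}{4(n-1)}}\cdot\log X.\]
\end{thm}

\begin{rem}
All implied constants in the theorem and its proof depend on $n$ alone.
\end{rem}

Our contribution is the proof, since the exponent is no longer the best known. The argument in \cite{LR} rests on Pila's theorem on integral points of plane curves \cite{Pila}. For odd $n$ it also needs covering spaces, a dimension estimate for the locus of reducible fibers, and a point count on that locus. For $n=3$ and $n=5$ it appeals to the counting theorems of Wright \cite{Wright} and Bhargava \cite{B5}. A second route is due to Bhargava \cite[Theorem 20]{BvdW}, and gives the stronger bound $O_{n,\epsilon}(X^{n/4+\epsilon})$. It converts ramification in $K$ into congruence conditions on a defining polynomial, bounds the number of solutions of systems of equations over finite fields, and combines the ramified primes by a sieve. The proof below uses none of these tools. It has two lemmas: one shows that a determinant is smaller than a prime power dividing it, and the other comes down to computing the critical values of $x^n-nx$.

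Several of the ideas are borrowed. The passage from fields to polynomials is that of Hunter \cite{Hunter} and Schmidt, and the fibration by curves $y^2=P(t)$ is that of Larson and Rolen. Lemma~\ref{squares} is a stripped-down case of Heath-Brown's $p$-adic form \cite{HB} of the Bombieri--Pila determinant method \cite{BP}; see \cite{BHB} for general curves in boxes. Here one prime suffices, and the explicit congruence \eqref{trick}, of the kind that defines Teichm\"uller representatives, replaces the implicit function theorem. Lemma~\ref{few} is classical in substance. Dietmann \cite[Lemma 2]{Dietmann} uses a related theorem of Hering \cite{Hering} for the same purpose before applying the determinant method, and Chow and Dietmann \cite{CD} do so when counting number fields. The polynomial $E$ in its proof is, up to a constant, the double discriminant that appears in \cite{BvdW}.

\section{Reduction to Point Counting}\label{sec:reduction}

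Let $K$ be a field counted by $N(n,A_n,X)$. Give $K\otimes\rr$ the Euclidean norm $\|\gamma\|^2=\sum_\sigma|\sigma\gamma|^2$, where $\sigma$ runs over the $n$ complex embeddings, so that $\mathcal{O}_K$ has covolume $|D_K|^{1/2}$. The map $\gamma\mapsto n\gamma-\tr\gamma$ is $n$ times the orthogonal projection along $1$. It therefore sends $\mathcal{O}_K$ onto a lattice of algebraic integers of trace zero, of rank $n-1$ and covolume $\ll X^{1/2}$. By Minkowski's theorem, this lattice contains some $\alpha\neq0$ whose conjugates $\alpha_1,\ldots,\alpha_n$ are all $\ll X^{\frac{1}{2(n-1)}}$ in absolute value.

Being nonzero of trace zero, $\alpha$ is irrational. As $A_n$ is primitive, no field lies strictly between $\qq$ and $K$, so $K=\qq(\alpha)$. Thus $K$ is determined by the minimal polynomial of $\alpha$, which we write as $g(x)+t$ with $t\in\zz$ and
\[g(x)=x^n+a_2x^{n-2}+\cdots+a_{n-1}x\in\zz[x].\]
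The algebraic integer $y=\prod_{i<j}(\alpha_i-\alpha_j)$ is fixed by $A_n$, so $y\in\zz$. If $\beta_1,\ldots,\beta_{n-1}$ are the roots of $g'$, listed with multiplicity, then the resultant formula for the discriminant gives
\begin{equation}\label{curve}
y^2=P_g(t),\qquad\text{where}\quad P_g(t)=\disc_x\big(g(x)+t\big)=\pm n^n\prod_{i=1}^{n-1}\big(t+g(\beta_i)\big).
\end{equation}
As a polynomial in $t$, $P_g$ has integer coefficients.

Put $H=CX^{\frac{1}{2(n-1)}}$, where $C\geq n$ is a sufficiently large constant depending on $n$. We have shown that $N(n,A_n,X)$ is at most the number of integer solutions $(a_2,\ldots,a_{n-1},t,y)$ of \eqref{curve} with
\begin{equation}\label{bounds}
|a_j|\leq H^j,\qquad |t|\leq H^n,\qquad |y|\leq H^{n^2}.
\end{equation}
We count them one fiber at a time, that is, for one $g$ at a time.

\begin{defi}
We call $g$ \emph{ordinary} if its critical values $g(\beta_1),\ldots,g(\beta_{n-1})$ are distinct, and \emph{exceptional} otherwise.
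\end{defi}

\section{Proof of Theorem~\ref{mainthm}: the Ordinary Fibers}

If $g$ is ordinary, then $P_g$ has simple roots, and so it is not a square in $\qq(t)$. This is enough to save a square root in the range of $t$.

\begin{lm}\label{squares}
Let $g$ be ordinary, let $T\geq n^2$, and let $m$ be a positive integer. Then $y^2=P_g(t)$ has $\ll m\sqrt T$ integer solutions with $|t|\leq T$ and $|y|\leq 2^m$.
\end{lm}

\begin{proof}
By Bertrand's postulate there is a prime $p$ with $4\sqrt T<p\leq 8\sqrt T$. Since $p>n$, it does not divide the leading coefficient of $P_g$, so $P_g$ has at most $n-1$ roots modulo $p$. Hence $\ll T/p+1\ll\sqrt T$ solutions have $p\mid y$. The others lie in at most $2p$ residue classes $(t,y)\equiv(t_0,y_0)\pmod p$ with $p\nmid y_0$. It suffices to show that each such class contains $\ll m$ solutions.

Take any $2m$ solutions $(t_j,y_j)$ in the class, and let $W$ be the determinant with rows
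\begin{equation}\label{rows}
\big(1,\ t_j,\ \ldots,\ t_j^{m-1},\ y_j,\ y_jt_j,\ \ldots,\ y_jt_j^{m-1}\big).
\end{equation}
Put $k=\binom{2m}{2}=m(2m-1)$ and $q=p^k$. As $(2m)!\leq\prod_{i=1}^{2m}2^{i-1}=2^k$, we have
\[|W|\leq(2m)!\cdot 2^{m^2}\cdot T^{m(m-1)}\leq 2^k\cdot2^k\cdot T^{k/2}<q.\]

On the other hand, $y_j\equiv y_0\pmod p$ implies $y_j^q\equiv y_0^q\pmod q$. Since $q$ is odd, this gives
\begin{equation}\label{trick}
y_0^q\,y_j\equiv y_j^{q+1}=P_g(t_j)^{\frac{q+1}{2}}\pmod q.
\end{equation}
Multiplying the last $m$ columns by $y_0^q$, we find that $y_0^{qm}W\equiv\det\big(F_i(t_j)\big)\pmod q$ for certain polynomials $F_1,\ldots,F_{2m}\in\zz[t]$. The latter determinant is an alternating polynomial in $t_1,\ldots,t_{2m}$ with integer coefficients, so it is an integer multiple of $\prod_{i<j}(t_j-t_i)$. Each of these $k$ factors is divisible by $p$. As $p\nmid y_0$, we conclude that $q\mid W$, and hence that $W=0$.

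Consequently the vectors \eqref{rows}, taken over all solutions in the class, do not span $\qq^{2m}$. (This is also true if there are fewer than $2m$ of them.) So there are $A,B\in\qq[t]$ of degree less than $m$, not both zero, such that $A(t)+yB(t)=0$ for every solution in the class. Every such $t$ is a root of $A^2-P_gB^2$. This polynomial has degree less than $2m+n$, and it is nonzero because $P_g$ is not a square in $\qq(t)$. Each root gives at most two values of $y$, so the class contains $\ll m$ solutions.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}: the Exceptional Fibers}

The remaining fibers are so few that the trivial bound suffices on each of them.

\begin{lm}\label{few}
For any fixed $a_2,\ldots,a_{n-2}$, at most $n(n-2)$ values of $a_{n-1}$ make $g$ exceptional.
\end{lm}

\begin{proof}
The exceptional $g$ are the zeros of
\[E=\prod_{i\neq j}\big(g(\beta_i)-g(\beta_j)\big),\]
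which is symmetric in the $\beta_i$ and hence a polynomial in $a_2,\ldots,a_{n-1}$. Replacing $g(x)$ by $\lambda^ng(x/\lambda)$ multiplies $a_j$ by $\lambda^j$ and each critical value by $\lambda^n$. So if $a_j$ is given weight $j$, then $E$ is homogeneous of weight $n(n-1)(n-2)$. It follows that
\[E=c\cdot a_{n-1}^{n(n-2)}+(\text{terms of lower degree in }a_{n-1})\]
for a constant $c$, and that the lower terms vanish when $a_2=\cdots=a_{n-2}=0$. The critical values of $x^n-nx$ are the numbers $(1-n)\zeta$ with $\zeta^{n-1}=1$. These are distinct, so $c\neq0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
There are $\ll H^{2+3+\cdots+(n-2)}=H^{\frac{n(n-3)}{2}}$ choices of $a_2,\ldots,a_{n-2}$ satisfying \eqref{bounds}; when $n=3$ there is just the empty choice. Fix one. By Lemma~\ref{few}, the exceptional $g$ contribute $\ll H^n$ solutions of \eqref{curve} in the range \eqref{bounds}. By Lemma~\ref{squares} with $T=H^n$ and $m=\lceil n^2\log_2H\rceil$, each of the $\ll H^{n-1}$ ordinary $g$ contributes $\ll H^{n/2}\log H$. Therefore
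\begin{align*}
N(n,A_n,X)&\ll H^{\frac{n(n-3)}{2}}\left(H^n+H^{n-1+\frac n2}\log H\right)\\
&\ll H^{\frac{n^2-2}{2}}\log H\ll X^{\frac{n^2-2}{4(n-1)}}\log X.\qedhere
\end{align*}
\end{proof}

\end{document}
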